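\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Scaduto's theorem on definite lattices\\ bounded by surgery on a knot of slice genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaduto proved that if a smooth definite 4-manifold without 2-torsion in its homology is bounded by $+1$ surgery on a knot of slice genus two, then its intersection form is diagonal, or is $E_8$ or $\Gamma_{12}$ plus a diagonal form. We give a shorter proof. The gauge theory comes down to one identity between ordinary Donaldson invariants of a closed 4-manifold, and the lattice theory to the computation of a determinant.
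\end{abstract}

\section{Introduction}\label{sec:intro}

By Donaldson's theorem \cite{Don}, the only definite lattices carried by closed, smooth, oriented 4-manifolds are the diagonal ones. Other lattices appear once a homology 3-sphere is allowed as boundary. Fr\o yshov \cite{Fr95} found the complete list for simply connected fillings of the Poincar\'e sphere, and Scaduto later proved the result below. In it, $\Gamma_{12}$ is the unimodular lattice generated by $\Ds_{12}=\{y\in\Z^{12}:\sum y_i\text{ even}\}$ and $(\frac12,\ldots,\frac12)$. Manifolds are connected, and intersection forms are taken on $H_2$ modulo torsion.

\begin{theorem}[{\cite[Thm.~1.1]{Sca}}]\label{thm:main}
Let $K\subset S^3$ be a knot of smooth 4-ball genus at most $2$, and let $Y$ be an integer homology 3-sphere which is $\Z/2$-homology cobordant to $S^3_{+1}(K)$. Suppose $Y=\partial X$, where $X$ is smooth, compact, oriented and definite, and $H_*(X;\Z)$ has no 2-torsion. Then for some $n\geqslant 0$ the intersection form of $X$ is isomorphic to
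\[
\langle\pm1\rangle^n,\qquad E_8\oplus\langle+1\rangle^n\qquad\text{or}\qquad\Gamma_{12}\oplus\langle+1\rangle^n .
\]
\end{theorem}

The proof in \cite{Sca} has two parts. The first is a mod 4 version of an inequality of Fr\o yshov \cite{Fr04}. It uses the instanton Floer ring of a circle times a surface with \emph{integer} coefficients. Besides Mu\~noz's presentation of this ring in characteristic zero \cite{Mun}, it calls on the absence of torsion in the ring (through results of Fukaya and Atiyah--Bott), a congruence mod 8 between its generators, a perfect Morse function of Thaddeus, and integral $\mu$-classes of loops. The second part is a long case analysis of lattices, with weighted counts of vectors of norms 4, 5 and 6. Scaduto points out that much of the second part can be traded for Heegaard Floer correction terms \cite{OS} together with Elkies' list of fourteen lattices \cite{Elk}; the first part is needed either way. We know of no other proof of the full theorem. Its extension to other integer surgeries \cite{GS} takes it as input.

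Here we simplify both parts. In the first, Floer homology enters only through one of Mu\~noz's relations, in characteristic zero, and everything else is classical Donaldson theory on a closed manifold. We split the relation into a term that is computed by wall-crossing and terms that are visibly even. The outcome is identity \eqref{eq:main}, which equates an odd multiple of a count of lattice vectors with four times an integer. None of the integral Floer theory above is needed, nor are the later developments in mod 2 instanton homology (see e.g.\ \cite{DLM}). In the second part we show that the lattice is generated by its roots and at most one further vector, after which its determinant identifies it. This takes about a page, and the only classification used is that of root lattices.

Much of the framework is inherited. Extremal vectors, their signed counts, and the idea of blowing up a surface of square one and stretching along the two resulting surfaces of square zero come from \cite{Fr04}. From \cite{Sca} we take the insight that the obstruction lives modulo 4, the use of the reflection in the exceptional sphere and of integral $\mu$-classes of surfaces, and the counts in Step 2 of Lemma \ref{lem:lattice}. Removing flat connections by a further blow-up is a device of Morgan and Mrowka \cite{MM}. The new ingredients are the splitting \eqref{eq:split}, which yields \eqref{eq:main}, and Steps 3 and 4 of Lemma \ref{lem:lattice}.

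\medskip
\noindent\textbf{Outline.} Section \ref{sec:cong} states the two congruences supplied by gauge theory, and Section \ref{sec:genus2} deduces Theorem \ref{thm:main} from them. Section \ref{sec:don} collects the results we quote about Donaldson invariants. The congruences are proved in Section \ref{sec:proof}.

\section{The congruences}\label{sec:cong}

We write $\ip{\,}{}$ for the pairing on a positive definite lattice, and call $|w|^2=\ip ww$ the \emph{norm} of $w$. A \emph{root} is a vector of norm 2. Every positive definite unimodular lattice has the form $L\oplus\langle+1\rangle^n$ with $L$ \emph{reduced}, that is, without vectors of norm 1.

For $w\in L$ let $\Min(w)$ be the set of vectors of least norm in the coset $w+2L$. Call $w$ \emph{extremal} if $w\in\Min(w)$. For nonzero extremal $w$, put
\[
N(w)=\tfrac12\,\#\Min(w),
\]
the number of pairs $\pm v$ of shortest vectors in the coset.

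\begin{prop}\label{prop:cong}
Let $X$ be as in Theorem \ref{thm:main} and positive definite, with intersection form $L\oplus\langle+1\rangle^n$ where $L$ is reduced. Then for every extremal $w\in L$:
\begin{enumerate}
\item[(i)] if $|w|^2\geqslant4$, then $N(w)\equiv0\pmod 2$;
\item[(ii)] if $|w|^2=4$, then $N(w)\equiv0\pmod 4$.
\end{enumerate}
\end{prop}

The following observation will be used several times. If $v\in w+2L$ satisfies $v\neq\pm w$ and $|v|^2\leqslant|w|^2$, then $w_\pm=(w\pm v)/2$ are nonzero vectors of $L$ with
\begin{equation}\label{eq:halves}
w=w_++w_-,\qquad |w_+|^2+|w_-|^2=\tfrac12\left(|w|^2+|v|^2\right)\leqslant|w|^2 .
\end{equation}
Suppose that $|w|^2=4$. As $L$ is reduced, $w_+$ and $w_-$ must be roots, and $|v|^2=4$. So every vector $w$ of norm 4 is extremal, and the elements of $\Min(w)$ other than $\pm w$ are exactly the vectors $w-2r$ with $r$ a root and $\ip rw=2$. Hence
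\begin{equation}\label{eq:N}
N(w)=1+\tfrac12\,\#\{\text{roots } r:\ \ip rw=2\}\qquad\text{when }|w|^2=4 .
\end{equation}

\section{The genus 2 theorem}\label{sec:genus2}

\begin{lemma}\label{lem:lattice}
Let $L\neq0$ be a reduced, positive definite, unimodular lattice satisfying (i) and (ii) of Proposition \ref{prop:cong}. Then $L$ is isomorphic to $E_8$ or $\Gamma_{12}$.
\end{lemma}

\begin{proof}
Let $R\subset L$ be the sublattice generated by the roots. It is an orthogonal sum of lattices of types $\A$, $\Ds$, $\E$, for which we use the standard coordinates \cite[Ch.~4]{CS}.

\medskip
\noindent\emph{Step 1. $L$ is generated by vectors of norms 2 and 3, and every vector of norm 4 lies in $R$.}

This is Voronoi's classical argument. If $|w|^2\geqslant4$, there is some $v\in w+2L$ with $v\ne\pm w$ and $|v|^2\leqslant|w|^2$: by definition if $w$ is not extremal, and by (i) if it is. So \eqref{eq:halves} writes $w$ as a sum of two shorter vectors, which are roots if $|w|^2=4$. Induct on the norm.

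\medskip
\noindent\emph{Step 2. $R$ is $0$, $\A_1$, $\A_2$, $E_8$, or $\Ds_m$ with $4\mid m$.}

We apply (ii) and \eqref{eq:N}. If $R$ is decomposable, the sum of two roots from different summands has $N=2$. In $\A_m$ with $m\geqslant3$, the vector $(1,1,-1,-1,0,\ldots,0)$ has $N=3$. In $\Ds_m$, the vector $(2,0,\ldots,0)$ has $N=m$. The same vector has $N=6$ in $\E_7=\{y\in E_8:y_7=y_8\}$, and $N=5$ in $\E_6=\{y\in E_8:y_6=y_7=y_8\}$. This leaves the stated possibilities.

If $L=R$, then $L=E_8$, the only nonzero unimodular lattice on this list. So we may assume that $L$ contains a vector $u$ of norm 3.

\medskip
\noindent\emph{Step 3. $u$ is not orthogonal to $R$, and $L=R+\Z u$.}

If $u_1,u_2$ have norm 3 and are not orthogonal, then one of $u_1\pm u_2$ has norm 0, 2 or 4, and so lies in $R$. Thus, for vectors of norm 3,
\begin{equation}\label{eq:three}
\ip{u_1}{u_2}\neq0\quad\Longrightarrow\quad u_2\in\pm u_1+R .
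\end{equation}
No vector $u_1$ of norm 3 is orthogonal to $R$. Otherwise Step 1 and \eqref{eq:three} would give $\ip{u_1}{L}\subset3\Z$, and by unimodularity $L$ would contain $u_1/3$, of norm $1/3$.

The Weyl group of $R$ is generated by the reflections $y\mapsto y-\ip yr r$ in the roots, so the orbit of $u$ lies in $u+R$. Since some $\ip ur$ is nonzero, the real span of this orbit contains a root. It then contains all roots, because $R$ is indecomposable and its Weyl group is transitive on them. Consequently any vector $u_2$ of norm 3 pairs nontrivially with some member of the orbit, and $u_2\in\pm u+R$ by \eqref{eq:three}. Now Step 1 gives $L=R+\Z u$.

\medskip
\noindent\emph{Step 4. $L\cong\Gamma_{12}$.}

Let $\bar u\neq0$ be the orthogonal projection of $u$ to $R\otimes\R$. If $R=E_8$, then $\bar u\in R$, so $\bar u$ is a root and $u-\bar u\in L$ has norm 1. This is impossible.

For every root $r$ we have $|u\pm r|^2\geqslant2$, so that $\ip{\bar u}{r}\in\{0,\pm1\}$. Up to sign changes and permutations preserving $R$, the remaining possibilities are therefore as follows.
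\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
R&\A_1&\A_2&\Ds_m&\Ds_m\\ \hline
\bar u&(\frac12,-\frac12)&(\frac23,-\frac13,-\frac13)&(1,0,\ldots,0)&(\frac12,\ldots,\frac12)\\
|\bar u|^2&1/2&2/3&1&m/4\\
(3-|\bar u|^2)\det R&5&7&8&12-m
\end{array}
\]
If $u\neq\bar u$, then $u$ and a basis of $R$ together form a basis of $L$, and the last row is $\det L$. No entry of that row equals 1, since $4\mid m$. Hence $u=\bar u$ and $|\bar u|^2=3$. So we are in the last column with $m=12$, and $L=\Ds_{12}+\Z(\frac12,\ldots,\frac12)=\Gamma_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is positive definite, combine Proposition \ref{prop:cong} with Lemma \ref{lem:lattice}.

Suppose $X$ is negative definite, with form $Q$. Let $Z_0$ be the union of the trace of $+1$ surgery on $K$ and a $\Z/2$-homology cobordism from $S^3_{+1}(K)$ to $Y$. It has boundary $Y$ and form $\langle+1\rangle$. The closed manifold $X\cup_Y\overline{Z}_0$ has the definite form $Q\oplus\langle-1\rangle$, which is diagonal by \cite[Thm.~1]{Don}. So $Q$ is the complement of a unit vector in a diagonal definite lattice, and is itself diagonal.
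\end{proof}

\section{Donaldson invariants and Mu\~noz's relation}\label{sec:don}

Throughout this section $W$ is a closed, smooth, oriented 4-manifold with $b_2^+(W)=1$ and with $H_1(W;\Z)$ finite of odd order. We identify $H_2(W;\Z)$ with $H^2(W;\Z)$, and write $a\cdot a'$ and $a^2$ for the intersection form. Fix a component of the cone $\{a\in H^2(W;\R):a^2>0\}$. For a metric $g$, let $\omega_g$ be the self-dual harmonic form of square 1 in this component.

\subsection{The invariants}

Call $c\in H^2(W;\Z)$ \emph{admissible} if it is odd on some embedded sphere. Fix such a class and an integer $\kappa\geqslant3$ with $\kappa\equiv-c^2\pmod4$. A \emph{wall} is a class
\[
\zeta\in c+2H^2(W;\Z)\qquad\text{with}\qquad-\kappa\leqslant\zeta^2<0 .
\]
A metric $g$ \emph{lies on} $\zeta$ if $\omega_g\cdot\zeta=0$. In that case the harmonic representative $\theta$ of $\zeta$ is anti-self-dual, and its $L^2$ norm satisfies $\|\theta\|^2=-\zeta^2\leqslant\kappa$.

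Suppose $g$ lies on no wall. After a small perturbation, which we suppress from the notation, the instantons on the $SO(3)$-bundle with $w_2\equiv c$ and $p_1=-\kappa$ form a manifold of dimension $2\kappa-6$. The Donaldson invariant $D^c_g$ evaluates on it polynomials of degree $2\kappa-6$ in the usual classes $\mu_a$ and $\mu_x$, the slant products of $-p_1/4$ of the universal bundle. Here $\mu_a$ has degree 2 and is linear in $a\in H_2(W;\Z)$, and the point class $\mu_x$ has degree 4. See \cite[Ch.~9]{DK}, \cite[\S2]{KM} and \cite{Kot}. The fundamental group causes no difficulty: admissibility excludes flat connections, and $H^1(W;\Z/2)=0$ excludes reducibles twisted by a real line bundle. We need three classical properties.

\begin{enumerate}
\item[(D1)] \emph{Signs} \cite{Don}. The invariants are natural under diffeomorphisms preserving the orientation and the chosen cone, and $D^{c+2y}_g=(-1)^{y^2}D^c_g$.

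\item[(D2)] \emph{Integrality} \cite[\S5.2, \S9.2]{DK}. If every $c\cdot a_i$ is even, then $D^c_g(\mu_{a_1}\cdots\mu_{a_{\kappa-3}})\in\Z$.

\item[(D3)] \emph{Wall-crossing} \cite{Kot}. Suppose $g_0$ and $g_1$ lie on no wall, and are joined by a path of metrics meeting only walls with $\zeta^2=-\kappa$. Then, with one overall sign,
\[
D^c_{g_1}(z)-D^c_{g_0}(z)=\pm\sum_{\zeta}(-1)^{(\zeta-c)^2/4}\,z(\zeta).
\]
The sum is over the walls with $\omega_{g_0}\cdot\zeta<0<\omega_{g_1}\cdot\zeta$, and $z(\zeta)$ is the number obtained from $z$ by substituting $\mu_a\mapsto\frac12\,\zeta\cdot a$ and $\mu_x\mapsto-\frac14$.
\end{enumerate}

These are often stated for simply connected manifolds, so we recall why they hold as written. For (D2), the bundle lifts to $SU(2)$ near a connected surface representing $a_i$. So $\mu_{a_i}$ is the first Chern class of the determinant line of a Dirac operator on that surface, and the invariant is a signed count of common zeros of sections of these lines.

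Property (D3) is the elementary case of wall-crossing, in which the lower Uhlenbeck strata contain no reducibles. After removing neighborhoods of the reducibles, the cut-down moduli space of the path is a compact 1-manifold. Since $b_1(W)=0$ and $H^2(W;\Z)$ has no 2-torsion, each crossing of a pair $\pm\zeta$ of integral classes produces exactly one reducible. Its link is $\mathbb{CP}^{\kappa-3}$, on which $z$ evaluates to $z(\zeta)$ by \cite[Prop.~5.1.21]{DK}, with the orientation given by \cite{Don}. This local analysis is carried out for arbitrary finite $H_1$ in \cite[\S4]{Fr04}.

\subsection{Stretching along a circle times a surface}

Let $F\subset W$ be an embedded oriented surface with $F\cdot F=0$ and $c\cdot F$ odd, whose class lies in the closure of the chosen cone. Fix a collar $F\times S^1\times[0,1]$ of the boundary of a tubular neighborhood, and metrics of volume 1 on $F$ and $S^1$. A metric on $W$ has an \emph{$F$-neck of length $T$} if it makes this collar into the product $F\times S^1\times[0,T]$. Applying the Cauchy--Schwarz inequality on each copy of $F$, we find that any closed 2-form $\theta$ then satisfies
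\begin{equation}\label{eq:neck}
\|\theta\|^2\geqslant T\,([\theta]\cdot F)^2 .
\end{equation}
Every wall has odd pairing with $F$. So a metric $g$ with an $F$-neck of length $T>\kappa$ lies on no wall. These metrics form a convex set, and by (D3) they all give the same invariant, which we denote by $D^c_F$. Moreover, for such $g$,
\begin{equation}\label{eq:side}
\omega_g\cdot\zeta\ \text{ and }\ F\cdot\zeta\ \text{ have the same sign, for every wall }\zeta .
\end{equation}
Indeed, no wall is crossed as $T\to\infty$, and $\omega_g\cdot F\to0$ by \eqref{eq:neck}. The only ray in the closed cone orthogonal to $F$ is that of $F$, so the ray of $\omega_g$ converges to it.

\begin{theorem}[Mu\~noz]\label{thm:munoz}
Suppose that $F$ has genus 2 and that $c$ and $c+F$ are admissible. If $z$ is a product of $\kappa-5$ classes $\mu_a$ with each $a$ supported away from $F$, then
\[
D^c_F\big((\mu_F^2-\mu_x)\,z\big)=2\,D^{c+F}_F(z).
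\]
\end{theorem}

This is the relation $\alpha^2+\beta-8=0$ of \cite[Thm.~16]{Mun}, where $\alpha=2\mu_F$ and $\beta=-4\mu_x$. The gluing formula \cite[Prop.~4]{Mun}, which includes the case $b_2^+=1$ with a long neck, turns it into the vanishing of $D^c_F+D^{c+F}_F$ on $(\mu_F^2-\mu_x-2)z$. As $(c+F)^2\equiv c^2+2\pmod 4$, the two invariants are supported in degrees differing by 4 mod 8, and only the displayed terms remain.

\section{Proof of the congruences}\label{sec:proof}

Let $X$ and $L$ be as in Proposition \ref{prop:cong}, and fix an extremal $w\in L$ of norm $k\geqslant4$.

\subsection{The closed manifold}

Surgery on loops representing a basis of $H_1(X;\Z)/\mathrm{Tor}$ changes neither the intersection form nor the torsion in $H_1$. So we may assume that $H_1(X;\Z)$ is finite of odd order. The first homology of the manifold $Z_0$ from Section \ref{sec:genus2} is also finite of odd order. Capping off a slice surface for $K$, with trivial handles added if necessary, gives a surface $\Sigma\subset Z_0$ of genus 2 and square 1. Set
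\[
X'=\overline X\,\#\,\cpbar,\qquad Z=Z_0\,\#\,\cpbar,\qquad W=X'\cup_YZ,
\]
and let $e\subset X'$ and $E\subset Z$ be the exceptional spheres. Since $Y$ is an integer homology sphere, $H_1(W;\Z)$ has odd order $t$, the torsion subgroup of $H^2(W;\Z)$ has the same order, and
\[
H^2(W;\Z)/\mathrm{Tor}=(-\Lambda)\oplus\Z\Sigma\oplus\Z E,\qquad\text{where}\quad\Lambda=L\oplus\langle+1\rangle^n\oplus\Z e .
\]
Thus $y\cdot y'=-\ip y{y'}$ for $y,y'\in\Lambda$. We choose the cone containing $\Sigma$, and regard vectors of $L$ as classes in $H_2(X;\Z)$ by fixing a splitting.

Tubing $\Sigma$ to $-E$ gives a surface $F\subset Z$ of genus 2 and square 0. We work with
\[
F=\Sigma-E,\qquad c=w+e+E,\qquad\kappa=-c^2=k+2 .
\]
Then $c\cdot F=1$. Both $c$ and $c+F=w+e+\Sigma$ are odd on the sphere $e$, and so are admissible. Finally, complex conjugation on the summand $\cpbar$ of $Z$ yields a diffeomorphism $\rho$ of $W$, supported in the interior of $Z$, which acts on homology as the reflection $E\mapsto-E$.

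\subsection{The walls}

Fix a metric on $Y$, and a collar of $Y$ in $W$ away from the neighborhood of $F$ and the support of $\rho$. The next lemma is a version of \cite[Lemma 1]{Fr04}.

\begin{lemma}\label{lem:walls}
For $\ell$ sufficiently large the following holds. If a metric on $W$ makes the collar into the product $Y\times[0,\ell]$ and lies on a wall $\zeta$, then modulo torsion $\zeta=v\pm e\pm E$ with $v\in\Min(w)$. In particular $\zeta^2=-\kappa$.
\end{lemma}

\begin{proof}
Modulo torsion write $\zeta=y+p\Sigma+qE$, where $y\in w+e+2\Lambda$, $p$ is even and $q$ is odd. Let $\theta$ be the anti-self-dual harmonic representative. Since $\|\theta\|^2\leqslant\kappa$, the restriction of $\theta$ to some slice $Y\times\{s\}$ has squared norm at most $\kappa/\ell$. As $H^2(Y;\R)=0$, this restriction equals $d\gamma$ with $\|\gamma\|\leqslant C\|d\gamma\|$, for a constant $C$ depending only on $Y$. Let $Z_s\cong Z$ be the part of $W$ cut off by the slice. The restriction of $\zeta$ to $Z_s$ has square $p^2-q^2$, so Stokes' theorem and anti-self-duality give
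\[
p^2-q^2=\int_{Z_s}\theta\wedge\theta-\int_{\partial Z_s}\gamma\wedge d\gamma\ \leqslant\ C\kappa/\ell .
\]
Take $\ell>C\kappa$. Then the odd integer $q^2-p^2$ is at least 1. Also $|y|^2\geqslant k+1$, because $w$ is extremal. But
\[
|y|^2+(q^2-p^2)=-\zeta^2\leqslant k+2,
\]
so both bounds are equalities. This forces $p=0$, $q=\pm1$ and $y=v\pm e$ with $v\in\Min(w)$.
\end{proof}

On polynomials fixed by the reflection, $D^c_F$ can now be read off from the lattice.

\begin{lemma}\label{lem:reflect}
If $z$ has degree $2\kappa-6$ and $\rho_*z=z$, then
\[
2\,D^c_F(z)=\pm\,t\sum_{v\in\Min(w)}\ \sum_{\epsilon=\pm1}\epsilon\,(-1)^{|v-w|^2/4}\,z(v+\epsilon e+E).
\]
\end{lemma}

\begin{proof}
Choose a metric $g_1$ having both an $F$-neck of length greater than $\kappa$ and a cylinder $Y\times[0,\ell]$ as in Lemma \ref{lem:walls}. Put $g_0=\rho^*g_1$. Since $\rho^*c=c-2E$ and $E^2=-1$, property (D1) gives
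\[
D^c_{g_0}(z)=-D^{\rho^*c}_{g_0}(z)=-D^c_{g_1}(\rho_*z)=-D^c_F(z).
\]
So $2D^c_F(z)=D^c_{g_1}(z)-D^c_{g_0}(z)$.

Every metric on the straight line from $g_0$ to $g_1$ contains the same cylinder. By Lemma \ref{lem:walls}, property (D3) applies, and only walls equal to $v+\epsilon e+qE$ modulo torsion, with $v\in\Min(w)$ and $\epsilon,q=\pm1$, can contribute. For such a wall, \eqref{eq:side} shows that $\omega_{g_1}\cdot\zeta$ has the sign of $F\cdot\zeta=q$, and that $\omega_{g_0}\cdot\zeta=\omega_{g_1}\cdot\rho_*\zeta$ has the sign of $-q$. The sum in (D3) therefore runs over those with $q=1$.

Torsion classes are divisible by 2, so all $t$ integral lifts of $v+\epsilon e+E$ are walls. Each has sign $(-1)^{(\zeta-c)^2/4}=\epsilon\,(-1)^{|v-w|^2/4}$.
\end{proof}

\subsection{The identity}

\begin{proof}[Proof of Proposition \ref{prop:cong}]
Since $w\notin2L$ and $L$ is unimodular, there is $a\in L$ with $\ip wa$ odd. Then $\ip va$ is odd for all $v\in\Min(w)$, and
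\[
S=\sum_{v\in\Min(w)}(-1)^{|v-w|^2/4}\left(\frac{1+\ip va}{2}\right)^{k-3}
\]
is an integer. We claim that $4\mid S$.

Put $b=a+e$, a class supported in $X'$. As $\mu_F=\mu_\Sigma-\mu_E$, we can write
\begin{equation}\label{eq:split}
\mu_F^2-\mu_x=P-2\,\mu_\Sigma\,\mu_{E+e},\qquad\text{where}\quad P=\mu_\Sigma^2+2\mu_\Sigma\mu_e+\mu_E^2-\mu_x .
\end{equation}
The polynomial $P\mu_b^{k-3}$ has degree $2\kappa-6$ and is fixed by $\rho_*$, so Lemma \ref{lem:reflect} applies to it. At $\zeta=v+\epsilon e+E$ we have
\[
P(\zeta)=0+0+\tfrac14+\tfrac14=\tfrac12,\qquad\mu_b(\zeta)=-\tfrac12\left(\epsilon+\ip va\right).
\]
Replacing $(v,\epsilon)$ by $(-v,-\epsilon)$ multiplies the three factors of a summand in the lemma by $-1$, $(-1)^k$ and $(-1)^{k-3}$ respectively; for the second, note that $|v-w|^2/4+|v+w|^2/4=k$. The summand is thus unchanged, and the sum is twice its part with $\epsilon=1$. We obtain
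\[
2\,D^c_F(P\mu_b^{k-3})=\pm\,tS .
\]
Now substitute \eqref{eq:split} into Theorem \ref{thm:munoz}, with $z=\mu_b^{k-3}$. The result is
\begin{equation}\label{eq:main}
\pm\,tS\;=\;4\,D^c_F\big(\mu_\Sigma\,\mu_{E+e}\,\mu_b^{k-3}\big)\;+\;4\,D^{c+F}_F\big(\mu_b^{k-3}\big).
\end{equation}
The pairings
\[
c\cdot\Sigma=0,\qquad c\cdot(E+e)=-2,\qquad c\cdot b=(c+F)\cdot b=-\ip wa-1
\]
are all even. By (D2), both invariants in \eqref{eq:main} are integers. As $t$ is odd, the claim follows.

It remains to compare $S$ with $N(w)$. For each pair $\pm v\in\Min(w)$, the two integers $(1\pm\ip va)/2$ add up to 1, so exactly one of them is odd. Since $k-3\geqslant1$, we get $S\equiv N(w)\pmod2$, which proves (i). If $k=4$, then $|v-w|^2/4$ is 0, 2 or 4 by the discussion following \eqref{eq:halves}. All signs in $S$ are then positive, and each pair contributes exactly 1. So $S=N(w)$, which proves (ii).
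\end{proof}

\begin{remark}
The genus 1 theorem \cite[Thm.~1.3]{Sca} follows in the same way. When $F$ is a torus, Mu\~noz's relation is $\beta=8$, that is, $D^c_F(-\mu_xz)=2D^{c+F}_F(z)$. For $k=4$, Lemma \ref{lem:reflect} applied to $-\mu_x\mu_b$ then gives $\pm tN(w)=8D_F^{c+F}(\mu_b)$, so $8\mid N(w)$. This excludes $\Gamma_{12}$, in which $(2,0,\ldots,0)$ has $N=12$.
\end{remark}

\end{document}
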